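\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Long-Lived Bosonic Antiferromagnets at Negative Absolute Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spin-1 bosons in an optical lattice have been proposed as a simulator of antiferromagnetic spin chains at negative absolute temperature. The inverted Mott insulator was argued to live for a time exponential in $U/t$, the ratio of interaction to hopping, and its preparation was estimated to produce an entropy per particle of order one. We improve both estimates and prove the new bounds for the full Bose-Hubbard dynamics. With one atom per site, the spin description holds up to times $\exp(cU^2/t^2)$. The bound needs no cutoff on the occupation numbers, is uniform in the size of the cloud, and allows for slow ramps. For a trapped cloud with holes we obtain $\exp(cU/t)$. We then show that smooth loading of a hole-free cloud in a reversed staggered field $B$ produces an entropy per particle that is exponentially small in $BU/t^2$, and thus in $U/t$ when $B\sim t$.
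\end{abstract}

\maketitle

A system whose energy is bounded from above can be in equilibrium at $T<0$. It then behaves as the system with Hamiltonian $-H$ does at temperature $|T|$. For atoms in optical lattices such states were proposed in Refs.~\cite{Mosk,RMR} and observed in Ref.~\cite{Braun}. Rapp~\cite{Rapp} suggested using them to reach couplings that are otherwise hard to obtain, and worked out two examples: the attractive SU(3) Hubbard model, and an antiferromagnetic $S=1$ chain made of $^{87}$Rb or $^{23}$Na atoms. We are concerned with the second example. The idea of reaching the highest state of a ferromagnet with a staggered field goes back to Refs.~\cite{GR,Sorensen}. Metastable attractive Mott insulators~\cite{Mark} and bosonic spin-1/2 antiferromagnets~\cite{Sun} have since been realized.

Two effects limit such a simulator. The first is decay. The antiferromagnetic states lie at the top of the band of singly occupied states, but not at the top of the spectrum. In a large cloud they are degenerate with states in which spin energy has been spent on doubly occupied sites. Reference~\cite{Rapp} argued that about $U/t$ atoms must take part in this conversion, so that it is exponentially slow. The second effect is heating. For a sudden reversal of the trap and of a staggered field $B$, Ref.~\cite{Rapp} found entropies per particle above $\ln3$ in weak fields. Stronger fields were expected to do better, but the high-temperature expansion used there is unreliable for $B\gtrsim0.35t$.

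Rigorous results on the first effect come from the theory of prethermalization. For bounded local terms, a dressed number of doubly occupied sites is conserved, in all states, for a time almost exponential in $U/t$~\cite{ADHH}. This was recently sharpened to $\exp(cU/t)$~\cite{Gallone}. For general gapped bands one has $\exp[(U/t)^a]$ with $a<1/(2d-1)$ in $d$ dimensions~\cite{YinLucas}. These theorems do not apply to bosons, whose hopping is unbounded. They also ignore that the energy available per site in a Mott insulator is the superexchange $t^2/U$, rather than $t$. On the basis of this observation, Sensarma \textit{et al.}~\cite{Sensarma} gave a scaling estimate, exponential in $U^2/t^2$ up to a logarithm, for the lifetime of a fermionic doublon.

In this work we prove a lifetime $\exp(cU^2/t^2)$ for the entire singly occupied band of the bosons, including its antiferromagnetic top. The same method gives a bound on the entropy in the strong fields that Ref.~\cite{Rapp} could not treat. We first define the model and state the results. We then derive the lifetime, and finally turn to the entropy.

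\section{The S=1 Bose-Hubbard model}

We consider a finite set $\Lambda$ of $M$ sites of the hypercubic lattice in $d\le3$ dimensions. Time is denoted by $\tau$, and $\hbar=k_B=1$. The Hamiltonian is $H=H_0+W+T$, where~\cite{Imambekov}
\begin{align}
H_0&=\sum_i\Big[\frac{U_0}{2}n_i(n_i-1)+\frac{U_2}{2}(\mathbf S_i^2-2n_i)\Big],\nonumber\\
W&=\sum_{i\sigma\sigma'}w_i^{\sigma\sigma'}(\tau)\,b^\dagger_{i\sigma}b_{i\sigma'},\label{eq:H}\\
T&=-\sum_{\langle ij\rangle\sigma}\big[t_{ij}(\tau)b^\dagger_{i\sigma}b_{j\sigma}+t_{ji}(\tau)b^\dagger_{j\sigma}b_{i\sigma}\big].\nonumber
\end{align}
From now on $T$ denotes the hopping, and $T_b$ is its part on the bond $b$. The matrices $w_i$ describe staggered, linear or quadratic Zeeman fields. We assume $U_0>0$ and $|U_2|\le U_0/4$, which covers both isotopes. Two atoms on a site interact with energy $U_0+U_2$ or $U_0-2U_2$, and we call the smaller value $U$. Then $H_0\ge U\sum_in_i(n_i-1)/2$.

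One energy $\omega$ will bound both the fields and the rates of change. We assume that the couplings are analytic in the strip $|{\rm Im}\,\tau|\le1/\omega$, where they obey
\begin{equation}
|t_{ij}|\le t,\qquad\|w_i\|\le\omega, \label{eq:strip}
\end{equation}
and that $H$ is Hermitian for real $\tau$. Constant couplings and arrays of weakly coupled chains are included. We distinguish two cases:
\begin{itemize}
\item[(A)] there is initially one atom on every site, and $\omega\ge t^2/U$;
\item[(B)] there is initially at most one atom per site, and $\omega\ge t$.
\end{itemize}
Let $P$ project on the states with all $n_i=1$ in case A, and with all $n_i\le1$ in case B. A static trap $\sum_iV_in_i$ of either sign is also covered if $|V_i-V_j|\le\omega$ for neighbors. Indeed, a gauge transformation replaces it by factors $e^{i(V_i-V_j)\tau}$ in the hopping, which increases $t$ in Eq.~(\ref{eq:strip}) by at most a factor $e$.

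The symbols $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. We assume that $\epsilon=\sqrt{\omega/U}$ is smaller than such a constant.

We call the lattice \emph{frozen} at time $\tau$ if $|t_{ij}|\le te^{-U/\omega}$ in the complex disk of radius $1/\omega$ around $\tau$. An admissible ramp is
\begin{equation}
t_{ij}(\tau)=\frac{\bar t_{ij}}{[1+e^{\omega(\tau_1-\tau)}][1+e^{\omega(\tau-\tau_2)}]}, \label{eq:ramp}
\end{equation}
with $0\le\bar t_{ij}\le t$, $\omega\tau_1=1+U/\omega$ and $\tau_2>\tau_1$. It is frozen at $\tau=0$ and at $\tau_f=\tau_1+\tau_2$.

In case A the model to be simulated is
\begin{equation}
H_s=W-\sum_{\langle ij\rangle}4|t_{ij}|^2\Big[\frac{\Pi^{(2)}_{ij}}{U_0+U_2}+\frac{\Pi^{(0)}_{ij}}{U_0-2U_2}\Big]. \label{eq:Hs}
\end{equation}
Here $\Pi^{(S)}_{ij}$ projects on the states with one atom on each of the two sites and total spin $S$. Up to a constant this is the quadratic-biquadratic model, and $-H_s$ is the antiferromagnet of Ref.~\cite{Rapp}.

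\emph{Result 1.} In both cases there are a dressing operator $\Omega(\tau)$ and an effective Hamiltonian $h(\tau)$, given in Eq.~(\ref{eq:def}) and acting on the range of $P$, with the following property. Let $i\partial_\tau\phi=h\phi$. Let $\psi(\tau)$ be the exact normalized state, with $\psi(0)=\Omega(0)\phi(0)$, or with $\psi(0)=\phi(0)$ if the lattice is initially frozen. Then
\begin{equation}
\|\psi(\tau)-\Omega(\tau)\phi(\tau)\|\le CM(1+U\tau)\,e^{-cU/\omega}, \label{eq:R1}
\end{equation}
as long as the right side is at most one. In case A, every $\phi$ in the range of $P$ also satisfies
\begin{equation}
\|(H-H_s)\Omega\phi\|\le CM\omega\epsilon\,\|\Omega\phi\|. \label{eq:R1b}
\end{equation}

\emph{Result 2.} Suppose that the evolution starts in a frozen lattice from a product state in which each site is empty or singly occupied. Let $M$ be arbitrary, and let
\begin{equation}
0\le\tau\le\tau_*=U^{-1}e^{cU/\omega}. \label{eq:life}
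\end{equation}
Then the mean of a bounded operator $O$ on a bond differs by at most $C\|O\|e^{-cU/\omega}$ from its mean in the state $\Omega\phi$ of a surrounding cube. In case A, moreover,
\begin{equation}
|\langle H\rangle_\tau-\langle H_s\rangle_\tau|\le CM\omega\epsilon. \label{eq:R2}
\end{equation}

Case B, with $\omega\sim t$, proves the metastability asserted in Ref.~\cite{Rapp} for a trapped cloud with compressible edges. Case A goes further. If the fields and rates are of the order of the superexchange, we can take $\omega\sim t^2/U$ and obtain
\begin{equation}
U\tau_*=\exp(cU^2/t^2).
\end{equation}
While the couplings are constant, $\langle H\rangle$ is conserved. By Eq.~(\ref{eq:R2}) the spin energy per site, measured on the bare atoms, then changes by at most $Ct^3/U^2$ during this entire time. An inverted spin state therefore stays inverted.

For the preparation we use the following steps: (1)~fill a frozen lattice, bounded by steep walls, with one atom per site; (2)~bring the spins into the N\'eel state $|N\rangle$, with $S_i^z=(-1)^i$, which is the ground state of a staggered field; (3)~reverse the field, so that $W=B\sum_i(-1)^iS^z_i$ and $|N\rangle$ is the highest singly occupied state; and (4)~turn on the hopping according to Eq.~(\ref{eq:ramp}), with $\omega=t^2/U$. The entropy produced can be measured in the usual way, by completing the ramp and imaging the atoms at $\tau_f$.

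\emph{Result 3.} Let $C(t^2/U)\ln(U/t)\le B\le t$, with $U/t$ large. Then $\psi(\tau)$ stays within a distance $CM(1+U\tau)e^{-cBU/t^2}$ of a multiple of a dressed N\'eel state, the perturbative continuation of the highest state of the band. For every $M$ and every duration $\tau_f\le U^{-1}e^{cBU/t^2}$, the entropy $S_f$ of the occupations $n_{i\sigma}$ found at $\tau_f$ obeys
\begin{equation}
S_f/M\le Ce^{-cBU/t^2}. \label{eq:R3}
\end{equation}

For a fixed ratio $B/t$, such as the value $0.3$ considered in Ref.~\cite{Rapp}, the entropy per particle is thus exponentially small in $U/t$. As in that work, the cloud starts at zero temperature. The gain comes from removing the compressible edge and from replacing the sudden step by a ramp.

\section{Lifetime of the inverted Mott insulator}

Our tool is Bloch's wave operator~\cite{Bloch}, expanded as in superadiabatic perturbation theory~\cite{Nenciu} and truncated at an optimal order. We estimate it on small clusters and assemble the clusters in the manner of linked-cluster expansions~\cite{Lindgren,Gelfand}. Since the wave operator acts only on states in the band, its coefficients of order $k$ grow like $k^{k/2}$ instead of $k^k$. This is what squares the exponent.

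\subsection{Small clusters}

Consider $H$ restricted to a set of $s$ sites and to some of the bonds between them. The cluster holds $s$ atoms in case A, and at most $s$ in case B. We look for $\Omega=\Omega P$ and $h=PhP$ such that
\begin{equation}
H\Omega-i\partial_\tau\Omega=\Omega h,\qquad P\Omega=P. \label{eq:Bloch}
\end{equation}
We count $T$ as first order, and $W$ and $\partial_\tau$ as second order. Let $R=(1-P)H_0^{-1}$, so that $\|R\|\le1/U$. Since $W$ commutes with $P$, the unique formal solution is $\Omega_0=P$ and
\begin{align}
h_k&=PT\Omega_{k-1}+\delta_{k2}PW,\nonumber\\
\Omega_k&=R\Big[-T\Omega_{k-1}-(W-i\partial_\tau)\Omega_{k-2}\nonumber\\
&\qquad\quad+\sum_{u=1}^{k-1}\Omega_{k-u}h_u\Big], \label{eq:rec}
\end{align}
with $\Omega_{-1}=0$.

The essential estimate concerns the hopping in case A. With $m=\sum_i|n_i-1|$, we claim that
\begin{equation}
\|T(1+m)^{-1/2}\|\le Ct\sqrt s. \label{eq:sqrt}
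\end{equation}
To see this, decompose the Hilbert space according to the pattern of occupations $\{n_i\}$. A hop on $\langle ij\rangle$ connects two patterns by a block of norm at most $t(n_i+n_j)$. Summed over all hops that leave a given pattern, or over all that enter it, these norms give at most $Cts$. Call a bond defective if $(n_i,n_j)\ne(1,1)$. On such a bond $n_i+n_j\le3(|n_i-1|+|n_j-1|)$, so the sum over the defective bonds of a pattern is at most $Ctm$.

A hop on a bond that is not defective makes it defective. We can therefore write $T=T'+T''$, where every hop in $T'$ starts on a defective bond and every hop in $T''$ ends on one. By the Schur test, the squared norm of a block matrix is at most the largest row sum times the largest column sum of its block norms. On the states with a given $m$, the squared norms of $T'$ and $T''$ are thus at most $Ct^2s(m+2)$. A hop changes $m$ by $0$ or $\pm2$, and Eq.~(\ref{eq:sqrt}) follows. The same bound holds for $T^\dagger$ at complex $\tau$.

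Now fix an order $k\le\epsilon^{-2}$, let $s\le2k$, and put $x=\epsilon\sqrt k\le1$. We have
\begin{equation}
\|RT\|\le Cx,\quad\|PT\|\le CUx,\quad\|W\|\le CUx^2. \label{eq:three}
\end{equation}
In case A the first two bounds follow from Eq.~(\ref{eq:sqrt}), because $H_0\ge Um/2$ commutes with $m$ and $t\sqrt k\le Ux$. In case B they follow from $\|T\|\le Cts\le CUx^2$. The third follows from $\|W\|\le\omega s$.

For $u\le k$, let $a_ux^u$ be the supremum of $\|\Omega_u\|$ in the disk of radius $(1-u/2k)/\omega$ around a given real time. Passing from the disk of order $u-2$ to that of order $u$, Cauchy's estimate bounds $\partial_\tau$ by $k\omega=Ux^2$. Equation~(\ref{eq:rec}) then gives $\|h_u\|\le CUx^u(a_{u-1}+\delta_{u2})$ and
\begin{equation}
a_u\le C\Big(a_{u-2}+\sum_{v=1}^{u}a_{u-v}a_{v-1}\Big),
\end{equation}
with $a_0=1$ and $a_{-1}=0$. Hence $a_u$ is bounded by the Taylor coefficients of the solution of $A=1+C(y^2A+yA^2)$ that is analytic at $y=0$. These grow at most exponentially. One more use of Cauchy's estimate yields, at real times,
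\begin{equation}
\|\Omega_k\|+\frac{\|\partial_\tau\Omega_k\|}{\omega}+\frac{\|h_k\|}{U}\le(C\epsilon\sqrt k)^k. \label{eq:coef}
\end{equation}

\subsection{The whole lattice}

Let $\Gamma$ be a nonempty connected set of bonds. We call a pair $\gamma=(\Gamma,k)$ with $|\Gamma|\le k$ a \emph{polymer} of order $k$. It covers at most $k+1\le2k$ sites. Let $Y_\gamma$ and $h_\gamma$ be the sums of those terms of $\Omega_k$ and $h_k$, computed on the cluster $\Gamma$, that contain every bond of $\Gamma$. By inclusion and exclusion, they are alternating sums of $2^{|\Gamma|}\le2^k$ coefficients, obtained by switching off subsets of the bonds. They therefore obey Eq.~(\ref{eq:coef}) with a larger $C$. Both act as the identity outside the polymer.

If a cluster consists of two parts that share neither a site nor a bond, the product of their wave operators solves Eq.~(\ref{eq:Bloch}), with the sum of their effective Hamiltonians. The formal solution is unique. On any cluster, $\Omega$ is therefore a sum of products of $Y_\gamma$ on disjoint sites, and $h$ is $W$ plus a sum of $h_\gamma$.

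We keep the polymers of order at most $\ell=\lfloor c_0\epsilon^{-2}\rfloor$ and define, for a set of sites $X$,
\begin{equation}
\Omega_X=\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}Y_\gamma,\quad
\Omega=\Omega_\Lambda,\quad h=W+\sum_\gamma h_\gamma. \label{eq:def}
\end{equation}
Here $\mathcal F$ runs over all families of site-disjoint polymers in $X$, including the empty family. The operator $\Omega$ is not an isometry and $h$ need not be Hermitian. We use neither property.

At most $C^k$ polymers of order $k$ contain a given site $i$. Consequently
\begin{align}
\alpha&\equiv\max_i\sum_{\gamma\ni i}100^k\Big(\|Y_\gamma\|+\frac{\|\partial_\tau Y_\gamma\|}{\omega}+\frac{\|h_\gamma\|}{U}\Big)\nonumber\\
&\le\sum_{k=1}^{\ell}(C_1\epsilon\sqrt k)^k\le C\epsilon\le\frac12, \label{eq:alpha}
\end{align}
if we choose $c_0\le1$ with $C_1\sqrt{c_0}\le1/2$. The terms with $k\ge3$ contribute at most $C\epsilon^3$.

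The norm of $\Omega\phi$ can be exponentially large in $M$, so all errors must be estimated relative to it. We adapt Dobrushin's induction~\cite{Dobrushin} to show that, for $\phi$ in the range of $P$ and $i\in X$,
\begin{equation}
\|\Omega_X\phi-\Omega_{X\setminus i}\phi\|\le\alpha\|\Omega_{X\setminus i}\phi\|. \label{eq:Dob}
\end{equation}
This inequality implies $\|\Omega_{X\setminus i}\phi\|\le2\|\Omega_X\phi\|$. Assume that it holds for all smaller sets. The vector on the left of Eq.~(\ref{eq:Dob}) is $\sum_{\gamma\ni i}Y_\gamma\Omega_{X\setminus\gamma}\phi$, where $X\setminus\gamma$ omits the sites of $\gamma$. It omits at most $k$ sites besides $i$, so $\|\Omega_{X\setminus\gamma}\phi\|\le2^k\|\Omega_{X\setminus i}\phi\|$. Equation~(\ref{eq:alpha}) completes the induction. In particular,
\begin{equation}
\|\Omega_{\Lambda\setminus X}\phi\|\le2^{|X|}\|\Omega\phi\|. \label{eq:ratio}
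\end{equation}

Each $Y_\gamma$ is a polynomial, without constant term, in a common scale factor of the hoppings. In a frozen lattice the Schwarz lemma thus improves its bound by a factor $e^{-U/\omega}$. Adding the sites one at a time in Eq.~(\ref{eq:Dob}), we find in that situation
\begin{equation}
\|\Omega\phi-\phi\|\le\big[\exp(Me^{-U/\omega})-1\big]\|\phi\|. \label{eq:frozen}
\end{equation}

We can now bound the residual $(H\Omega-i\partial_\tau\Omega-\Omega h)\phi$. Each of its terms contains a family of polymers and one marked factor. The marked factor is one of the following: $H_0$, $[W,\cdot\,]$ or $-i\partial_\tau$ acting on one of the polymers; a hopping $T_b$ on the left; or an operator $-h_\gamma$ on the right. Outside the polymers, $H_0$ gives zero and the two terms with $W$ cancel.

We call the marked factor, together with the polymers that share a site with it, the \emph{core} of the term. Its bonds form a connected set $\Gamma$, and its orders add up to some $K\ge|\Gamma|$. The remaining polymers form an arbitrary family outside the set $X$ of sites of the core. They sum to $\Omega_{\Lambda\setminus X}$.

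Fix $\Gamma$ and $K\le\ell$. The sum of all cores with these data is exactly the part of Eq.~(\ref{eq:Bloch}), on the cluster $\Gamma$ and at order $K$, that contains every bond. It vanishes. Only cores with $K>\ell$ are left.

Such a core has at most $2K$ sites, so Eq.~(\ref{eq:ratio}) costs a factor $4^K$. It holds at most $2K\le2^K$ atoms, so that $T_b$ and $W$ are bounded on it by $2^Kt$ and $2^K\omega$. Inserting $e^{K-\ell}\ge1$, we see that it suffices to sum all cores with the weight $e^{-\ell}(8e)^K$. This weight factorizes over the constituents of the core. The sum over the polymers touching a given marked factor gives at most $1+\alpha\le2$ for each of its sites. For a marked $h_\gamma$ of order $k$ this is at most $4^k$. Since $32e<100$, Eq.~(\ref{eq:alpha}) controls the remaining sum, and
\begin{align}
\|(H\Omega-i\partial_\tau\Omega-\Omega h)\phi\|&\le\delta\,\|\Omega\phi\|,\nonumber\\
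\delta&=CMUe^{-\ell}. \label{eq:res}
\end{align}

If $i\partial_\tau\phi=h\phi$, the vector $\tilde\psi=\Omega\phi$ thus solves the Schr\"odinger equation up to an error of norm $\delta\|\tilde\psi\|$. Its norm grows at most as $e^{\delta\tau}$, and Duhamel's formula gives
\begin{equation}
\|\psi(\tau)-\tilde\psi(\tau)\|\le\|\psi(0)-\tilde\psi(0)\|+(e^{\delta\tau}-1)\|\tilde\psi(0)\|.
\end{equation}
Together with Eq.~(\ref{eq:frozen}), this proves Eq.~(\ref{eq:R1}).

In case A we have $PTP=0$, and the polymers of order two give the superexchange in Eq.~(\ref{eq:Hs}). Up to the residual, $(H-H_s)\Omega\phi$ equals
\begin{equation}
i(\partial_\tau\Omega)\phi+[\Omega,H_s]\phi+\Omega(h-H_s)\phi.
\end{equation}
We expand these three terms in cores as before. In the first two, every core contains at least one $Y_\gamma$ or its derivative, and the result is at most $CM\omega\alpha\|\Omega\phi\|$. The third involves only $h_\gamma$ with $k\ge3$ and gives at most $CMU\epsilon^3\|\Omega\phi\|$. Since $U\epsilon^3=\omega\epsilon$ and $\delta\le CM\omega\epsilon$, we obtain Eq.~(\ref{eq:R1b}).

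The same expansion shows that the dressing is locally weak. If an operator $O$ on a bond annihilates $\phi$, then $\|O\Omega\phi\|\le C\epsilon\|O\|\|\Omega\phi\|$. For example, at $U_2=0$ and uniform hopping $t$, the state $\Omega|N\rangle$ has the exchange energy $-2(t^2/U)[1+O(\epsilon)]$ per bond. This is above the infinite-temperature value $-8t^2/3U$, so the band protected by Result 1 does contain states of negative spin temperature.

\subsection{Clouds of arbitrary size}

To remove the factor $M$ we need a light cone, for which any polynomial shape is sufficient. We include a short derivation that allows for time dependence. It follows the moment bounds of Ref.~\cite{Schuch} and the truncation method of Ref.~\cite{KVS}. Let $L\ge2$ and $U\tau\le L$, and start from a product state as in Result 2.

Fix a site $i$, put $\nu_j=e^{-|j-i|/L}$, and define $\mathcal N=1+\sum_j\nu_jn_j$. Only the hopping fails to commute with $\mathcal N$. A hop on $\langle jj'\rangle$ has norm at most $t(n_j+n_{j'})$. It changes $\mathcal N^r$ by at most $C_r\mathcal N^{r-1}\min(\nu_j,\nu_{j'})/L$, where $\mathcal N$ may be evaluated before or after the hop. Summing over the bonds gives $\partial_\tau\langle\mathcal N^r\rangle\le C_r(t/L)\langle\mathcal N^r\rangle$. Initially $\mathcal N\le CL^d$, and therefore
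\begin{equation}
\langle n_i^r\rangle_\tau\le C_rL^{dr}. \label{eq:mom}
\end{equation}
This remains true if any bonds are deleted.

Let $O$ act on a bond, and let $X$ be the cube of radius $D=C_2L^{d+2}$ around it. On each bond touching $X$, we multiply $T_b$ by the projector on $n_i+n_j\le q=L^{d+1}$, which commutes with $T_b$. By Eq.~(\ref{eq:mom}), the discarded part of $T_b$ maps $\psi$ to a vector of norm at most $C_rtL^{d(r+1)}q^{-r}$. The state therefore changes by at most $C_rD^dL^{d+1-r}$. For a fixed large $r$ this is at most $CL^{-2d-3}$.

The truncated bonds have norm at most $tq$. For bond terms of norm $g$ and arbitrary on-site terms, the Lieb-Robinson bound~\cite{NSY} states that $\|[O(\tau),O']\|\le C\|O\|\|O'\|e^{Cg\tau-D}$ for bond operators at distance $D$. We apply it to the evolution inside $X$, with $O'$ a bond leaving $X$. Since $tq\tau\le L^{d+2}$, cutting all these bonds has an effect exponentially small in $D$ when $C_2$ is large. We finally undo the truncation on the isolated cube. Thus
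\begin{equation}
|\langle O\rangle^\Lambda_\tau-\langle O\rangle^X_\tau|\le C\|O\|L^{-2d-3}, \label{eq:cone}
\end{equation}
where the superscript indicates the lattice on which the state evolves.

Choose $L=e^{a\ell}$ with a small constant $a$. On a cube with polynomially many sites in $L$, the error in Eq.~(\ref{eq:R1}) is then smaller than any prescribed power of $1/L$. This proves the first part of Result 2, with $\tau_*=L/U$.

The local terms of $H$ and $H_s$ are bounded by $CU(1+n_i+n_j)^2$. We cut them off at $n_i+n_j\le q$ and use Eqs.~(\ref{eq:mom}) and (\ref{eq:cone}). Their means then change by at most $CU/L$ when bonds farther away than $D$ are deleted. Now cut $\Lambda$ along a cubic grid of spacing $L^{3d+3}$, rounded to an integer. For a suitable offset of the grid, at most $CMDL^{-3d-3}$ terms lie within a distance $D$ of a cut. By Eq.~(\ref{eq:mom}), each contributes at most $CUL^{2d}$. In total, $\langle H-H_s\rangle$ changes by at most $CMU/L$.

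On a piece with $M'$ sites we have $\|H-H_s\|\le CUM'^2$. Equations~(\ref{eq:R1}) and (\ref{eq:R1b}) thus bound its contribution by $CM'(\omega\epsilon+U/L)$. Since $U/L\le C\omega\epsilon$, Eq.~(\ref{eq:R2}) follows.

\section{Entropy of the antiferromagnetic state}

For Result 3 we repeat the construction with a band that consists of a single state. We take $P=|N\rangle\langle N|$ and $\omega=t^2/U$. The staggered field is moved from $W$ into the unperturbed Hamiltonian,
\begin{equation}
H_0'=H_0+B\sum_i\big[(-1)^iS_i^z-1\big],
\end{equation}
whose on-site terms annihilate $|N\rangle$. This shifts $H$ only by a constant.

In a large system $H_0'$ has no gap around $|N\rangle$, because flipped spins lower the energy while pairs raise it. On small clusters there is no such resonance. We truncate at $\ell=\lfloor c_0B/\omega\rfloor$. As $B\le t$, we have $\ell\le c_0U/B$. On a cluster with $s\le2\ell$ sites, the field term is then at most $2Bs\le U/2$ in norm, provided $c_0\le1/8$. Hence $H_0'\le-B$ on the states with $m=0$ orthogonal to $|N\rangle$, while $H_0'\ge Um/4$ on those with $m>0$. The resolvent $R=(1-P)H_0'^{-1}$ exists, and $\|R\|\le1/B$.

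The hopping has no matrix elements within the space $m=0$, so a small denominator $B$ is always preceded by a large one. To use this, let $G$ equal $1$ for $m=0$ and $\sqrt{U/B}$ for $m>0$. It commutes with $R$ and $P$. The operators $G\Omega_k$ therefore obey Eq.~(\ref{eq:rec}) with $W=0$ and with $T$ replaced by $\tilde T=GTG^{-1}$.

By Eq.~(\ref{eq:sqrt}), the block of $R\tilde T$ that leaves the space $m=0$ has norm at most $Ct\sqrt s\sqrt{U/B}/U$. The block that enters it has norm at most $Ct\sqrt s\sqrt{B/U}/B$. The remaining block has norm at most $Ct\sqrt s/U$. For $s\le2k$ and $x=\sqrt{k\omega/B}$ we find
\begin{equation}
\|R\tilde T\|\le Cx,\qquad\|P\tilde T\|\le CBx,
\end{equation}
and a time derivative costs $k\omega=Bx^2$.

These are the bounds of Eq.~(\ref{eq:three}), with $B$ in place of $U$. Equation~(\ref{eq:coef}) thus holds for $G\Omega_k$ and $h_k$ with $U\to B$ and $\epsilon\to\sqrt{\omega/B}$. Since $G\ge1$, it also holds for $\Omega_k$. The derivation of Eqs.~(\ref{eq:frozen}) and (\ref{eq:res}) used the recursion only on clusters with at most $2\ell$ sites, and it carries over. Now $h$ is a number, so $\phi(\tau)$ remains proportional to $|N\rangle$. The exact state stays within $CM(1+U\tau)e^{-\ell}$ of a multiple of $\Omega(\tau)|N\rangle$, which is the first claim.

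At $\tau_f$ the lattice is frozen again, and $\Omega|N\rangle$ reduces to $|N\rangle$ by Eq.~(\ref{eq:frozen}). We apply Eq.~(\ref{eq:cone}) with $L=e^{a\ell}$. The ramp itself requires $U\tau_f\sim(U/t)^4$, and the lower bound on $B$ ensures that this fits within $U\tau_f\le L$. For every $M$, each site is then found in its N\'eel state with probability at least $1-C/L$.

Let $p\le C/L$ be the site-averaged probability of a different outcome. Among these outcomes the mean number of atoms is one. Three bosonic modes with this mean occupation have an entropy of at most $4\ln(4/3)+\ln3<3$. Subadditivity and concavity of the entropy give
\begin{equation}
S_f/M\le-p\ln p-(1-p)\ln(1-p)+3p,
\end{equation}
which proves Eq.~(\ref{eq:R3}).

Results 1 and 2 apply to the same loading procedure if we choose their parameter $\omega$ of order $B$. They also cover a subsequent analytic reduction of the field and of the interchain hopping. The field thus trades an entropy $e^{-cBU/t^2}$ against a guaranteed lifetime $e^{cU/B}$. For $B=b\,(t^2/U)\ln(U/t)$ with a large constant $b$, the entropy per particle is smaller than any prescribed power of $t/U$. The lifetime is then still exponential in $U^2/[t^2\ln(U/t)]$.

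\section{Conclusions}

We have shown that an inverted Mott insulator of spin-1 bosons is protected by the ratio of the interaction to the superexchange. With one atom per site this gives a lifetime $\exp(cU^2/t^2)$, in place of the earlier estimate $\exp(cU/t)$. In a staggered field of order $t$, the antiferromagnetic state can be loaded with an exponentially small entropy per particle. Neither statement assumes thermalization or a high-temperature expansion.

The bounds are asymptotic. We have not evaluated the constants, and we make no numerical prediction for a ratio such as $U/t=50$. We have worked within the single-band model, without atom loss. The squared exponent and the entropy bound both require a cloud without holes. The hot SU(3) Fermi gas of Ref.~\cite{Rapp} is not addressed. For static couplings we have not proved that the exponent is optimal, although the estimate of Ref.~\cite{Sensarma} suggests that it is, up to a logarithm.

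It also remains open how closely a ramp to $B=0$ approaches the ground state of the antiferromagnetic chain. Our results guarantee that such a ramp stays in the spin band, but not that it is adiabatic within the band. At $U_2=0$ the number of atoms with $\sigma=0$ is conserved, so that the N\'eel state cannot evolve into an SU(3) singlet. Since $U_2/U_0$ is small for both isotopes, other initial spin states deserve study. Result 1 applies to all of them.

\end{document}
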